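\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)}, ref=(\roman*)}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rist}{Rist}
\DeclareMathOperator{\Srist}{SRist}

\newcommand*{\VV}{\mathcal{V}}
\newcommand*{\C}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the block subgroup theorem]{A short proof of the block subgroup theorem for branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Francoeur, Grigorchuk, Leemann and Nagnibeda proved that in a finitely generated self-replicating branch group with the subgroup induction property and a tree-primitive action, every finitely generated subgroup is virtually a block subgroup. We give a short, self-contained proof. The diagonal blocks are the subgroups of minimal support, and their product has finite index because the corresponding quotient is finitely generated, torsion and virtually nilpotent. We also deduce the sharper form of the theorem for regular branch groups.
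\end{abstract}

\maketitle

\section{Introduction}

\emph{Subgroup separability} asks that the finitely generated subgroups of a group be closed in its profinite topology, and a natural way to establish it is to describe these subgroups. For groups acting on rooted trees, this line of work began with Grigorchuk and Wilson~\cite{GW03}. They showed that the first Grigorchuk group is subgroup separable and is abstractly commensurable with each of its infinite finitely generated subgroups. Their main tool, now called the \emph{subgroup induction property}, was later established by Garrido for the Gupta--Sidki $3$-group~\cite{Gar16}, and by Francoeur and Leemann for all torsion GGS groups on trees of prime degree~\cite{FL25}.

\emph{Branch groups} contain, for each level of the tree, a finite index subgroup that splits as a direct product over the vertices of that level. This provides an evident supply of subgroups: choose finitely many disjoint subtrees, sort them into classes, and let one finite index subgroup act diagonally on each class. These are the \emph{block subgroups} of Grigorchuk and Nagnibeda~\cite{GN08}, who announced that, up to finite index, the first Grigorchuk group has no other finitely generated subgroups. After partial results in~\cite{GLN21}, this was proved by Francoeur, Grigorchuk, Leemann and Nagnibeda~\cite{FGLN} in the following generality.

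\begin{thm}[Theorem~\ref{thm:Block}]\label{thm:A}
Suppose that a finitely generated self-replicating branch group $G$ has the subgroup induction property and acts tree-primitively. Then every finitely generated subgroup of $G$ contains a block subgroup of finite index.
\end{thm}

Under two further hypotheses, they also determined the sections of the block subgroup.

\begin{thm}[Theorem~\ref{thm:Regular}]\label{thm:B}
Suppose in addition that $G$ is regular branch, with maximal branching subgroup $K$, and has trivial branch kernel. Then every finitely generated subgroup of $G$ contains, with finite index, a regular block subgroup over $K$.
\end{thm}

These are Theorems~6.13 and~7.3 of~\cite{FGLN}. They apply to the first Grigorchuk group and to the torsion GGS groups above, and Theorem~\ref{thm:A} has recently been used to study double cosets~\cite{DR26} and the complexity of subgroup membership~\cite{SU26}. To our knowledge, the original proof is the only complete one in the literature. The purpose of this article is to give a simpler one.

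Both proofs start by embedding a finite index subgroup of the given subgroup $H$ in a power $G^F$, where $F$ is a finite set of vertices. Its projections have finite index in $G$ but need not be just infinite, so the description of subdirect products of just infinite groups in~\cite{GLN21} does not apply. In~\cite{FGLN}, one fixes $v\in F$ and considers the supports of least cardinality that contain $v$. The hardest step, \cite[Lemma~6.8]{FGLN}, shows that such a set has the same property with respect to each of its other vertices. It rests on a structure theorem of Garrido and Wilson~\cite{GW14} and on a study of complements of almost normal subgroups.

We fix no vertex, and take instead the non-empty supports that are minimal under inclusion. The corresponding subgroups are diagonal and commute with one another by minimality alone. It is no longer evident that these supports cover $F$, but we do not need to know this in advance. One iterated commutator shows that the quotient of $H$ by the product of these subgroups is virtually nilpotent, hence finite, and the covering follows. This removes the need for the symmetry lemma, the complements and the Garrido--Wilson theorem. The only results that we use without proof are textbook facts, chiefly that a finitely generated nilpotent torsion group is finite.

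Several ingredients are not new. The reduction to the set $F$, and the use of tree-primitivity to recognise the support of a block, come from~\cite[Proposition~5.15 and Lemma~6.9]{FGLN}. Lemma~\ref{lemma:DoubleCommutator} is Grigorchuk's double commutator argument~\cite[Theorem~4]{Gri00}. That $G$ is torsion and just infinite is due to Francoeur and Leemann~\cite{FL25}. Iterated commutators of kernels of projections are a standard tool for subdirect products, see~\cite{BM09} and~\cite[Lemma~6.1]{BHMS09}. What is new is the choice of the minimal supports and the resulting argument of Section~\ref{sec:Main}, together with the shorter derivation of Theorem~\ref{thm:B}.

\subsection*{Plan of the article}
Section~\ref{sec:Prelim} fixes the notation. Sections~\ref{sec:Normal} and~\ref{sec:Primitive} prove one lemma each, on almost normal subgroups and on tree-primitive actions. In Section~\ref{sec:SIP} we define block subgroups and extract what we need from the subgroup induction property. Theorem~\ref{thm:A} is proved in Section~\ref{sec:Main}, and Theorem~\ref{thm:B} in Section~\ref{sec:Regular}.

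\section{Preliminaries on groups acting on rooted trees}\label{sec:Prelim}

\subsection{Words and sections}

Let $X$ be a finite alphabet with at least two letters. We view the set $X^*$ of finite words as a rooted tree whose $n$th level is $X^n$. The words in $vX^*$ are the \emph{descendants} of $v$, and are said to lie \emph{below} $v$. Two vertices are \emph{comparable} if one lies below the other. An \emph{antichain} is a set of pairwise incomparable vertices, and a \emph{transversal} is a finite antichain $T$ such that every vertex is comparable with an element of $T$.

The \emph{section} $\varphi_v(g)$ of $g\in\Aut(X^*)$ at $v$ is defined by $g\cdot(vw)=(g\cdot v)(\varphi_v(g)\cdot w)$. We have $\varphi_{vw}=\varphi_w\circ\varphi_v$, and $\varphi_v$ is a homomorphism on the stabiliser of $v$. For $H\leq\Aut(X^*)$, we write $\St_H(V)$ for the pointwise stabiliser of a set $V$, and we put $H|_v=\varphi_v(\St_H(v))$. Then, for $h\in H$,
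\begin{equation}\label{eq:Sections}
H|_{vw}=(H|_v)|_w \qquad\text{and}\qquad H|_{h\cdot v}=\varphi_v(h)\,H|_v\,\varphi_v(h)^{-1}.
\end{equation}
For an antichain $V$, let $\Srist_H(V)$ be the group of elements of $H$ that move only proper descendants of vertices of $V$. The \emph{rigid stabiliser} of a vertex $v$ is $\rist_H(v)=\Srist_H(\{v\})$, and that of the $n$th level is the direct product $\rist_H(n)=\prod_{v\in X^n}\rist_H(v)$. A subgroup \emph{moves} a vertex if one of its elements does, in which case it also moves every descendant of that vertex. Our commutators are $[g,h]=ghg^{-1}h^{-1}$.

\subsection{Branch groups and self-replicating groups}

\begin{defn}
A group $G\leq\Aut(X^*)$ is a \emph{branch group} if, for every $n$, it is transitive on $X^n$ and $\rist_G(n)$ has finite index in $G$. It is \emph{self-replicating} if all sections of its elements lie in $G$ and $G|_v=G$ for every $v\in X^*$.
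\end{defn}

\begin{rem}\label{rem:Rist}
Let $G$ be a branch group and let $u\in X^n$. We will use three immediate consequences of the definition.
\begin{enumerate}
\item\label{item:Infinite} The group $\rist_G(u)$ is infinite, and it is finitely generated if $G$ is. Indeed, $G$ is infinite and $\rist_G(n)$ is a direct product of conjugates of $\rist_G(u)$.
\item\label{item:Section} The map $\varphi_u$ is injective on $\rist_G(u)$, and the image $\varphi_u(\rist_G(u))=\varphi_u(\rist_G(n))$ has finite index in $G|_u$.
\item\label{item:Commute} If $g\in G$ commutes with a non-trivial $r\in\rist_G(u)$, then $g$ fixes $u$, because $r\in\rist_G(u)\cap\rist_G(g\cdot u)$.
\end{enumerate}
\end{rem}

\section{Almost normal subgroups of torsion branch groups}\label{sec:Normal}

A subgroup of $G$ is \emph{almost normal} if its normaliser has finite index in $G$, or equivalently if it has finitely many conjugates.

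\begin{lemma}\label{lemma:DoubleCommutator}
Let $G$ be a finitely generated torsion branch group. If an almost normal subgroup $A\leq G$ moves a vertex $u$, then $A\cap\rist_G(u)$ has finite index in $\rist_G(u)$.
\end{lemma}
\begin{proof}
Let $R$ consist of the elements of $\rist_G(u)$ that normalise $A$. It has finite index in $\rist_G(u)$, so it is a finitely generated torsion group and $R/R'$ is finite. It therefore suffices to show that $R'\leq A$. Let $a\in A$ move $u$, and let $r,s\in R$. The element $t=ar^{-1}a^{-1}$ lies in $\rist_G(a\cdot u)$, so it commutes with $s$. Since $rt=[r,a]\in A$, we get $[r,s]=[rt,s]\in A$.
\end{proof}

\begin{cor}\label{cor:Normal}
Let $G$ be a finitely generated torsion branch group.
\begin{enumerate}
\item\label{item:Centraliser} The centraliser in $G$ of an almost normal subgroup $A$ fixes every vertex moved by $A$.
\item\label{item:JustInfinite} Every non-trivial normal subgroup of $G$ has finite index.
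\end{enumerate}
\end{cor}
\begin{proof}
If $A$ moves $u$, then $A\cap\rist_G(u)\neq1$ by the lemma, and Remark~\ref{rem:Rist}~\ref{item:Commute} gives~\ref{item:Centraliser}. A non-trivial normal subgroup moves some vertex, hence every vertex of some level $n$. By the lemma, it contains a finite index subgroup of $\rist_G(n)$, which gives~\ref{item:JustInfinite}.
\end{proof}

\section{Tree-primitivity and commuting conjugates}\label{sec:Primitive}

\begin{defn}
A group $G\leq\Aut(X^*)$ acts \emph{tree-primitively} if, for every $n$, each $G$-invariant partition of $X^n$ equals $\{uX^{n-m}\}_{u\in X^m}$ for some $0\leq m\leq n$.
\end{defn}

This hypothesis is used only in the next lemma. The subgroups that appear in it are \emph{basal} in the sense of Wilson~\cite{Wil00}.

\begin{lemma}\label{lemma:Basal}
Let $G$ be a finitely generated torsion branch group acting tree-primitively. Let $(A_i)_{i\in I}$ be a finite non-empty family of non-trivial subgroups of $G$, closed under conjugation, with $[A_i,A_j]=1$ for $i\neq j$. Then there are $m\geq0$ and a bijection $i\mapsto u_i$ from $I$ to $X^m$ such that each $A_i$ is a finite index subgroup of $\rist_G(u_i)$.
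\end{lemma}
\begin{proof}
The $A_i$ are almost normal, so by Corollary~\ref{cor:Normal}~\ref{item:Centraliser} no vertex is moved by both $A_i$ and $A_j$ when $i\neq j$. Choose $n$ so large that, for every $i$, the set $M_i$ of vertices of $X^n$ moved by $A_i$ is non-empty. These sets are disjoint and are permuted by $G$. As $G$ is transitive on $X^n$, they form a $G$-invariant partition of $X^n$. Hence $M_i=u_iX^{n-m}$ for some $m$ and some bijection $i\mapsto u_i$ onto $X^m$.

For $j\neq i$, every vertex of $M_jX^*$ is moved by $A_j$, and is therefore fixed by $A_i$. Thus $A_i$ fixes $u_jX^*$ pointwise for all $j\neq i$, that is, $A_i\leq\rist_G(u_i)$. Finally, the subgroup $\prod_iA_i$ of $\prod_i\rist_G(u_i)$ is non-trivial and normal in $G$. It has finite index by Corollary~\ref{cor:Normal}~\ref{item:JustInfinite}, so each $A_i$ has finite index in $\rist_G(u_i)$.
\end{proof}

\section{Block subgroups and subgroup induction}\label{sec:SIP}

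In this section, $G\leq\Aut(X^*)$ is a finitely generated self-replicating branch group.

\subsection{Block subgroups}

\begin{defn}
A \emph{diagonal block subgroup} supported on a finite non-empty antichain $V$ is a subgroup $D\leq\Srist_G(V)$ such that, for every $v\in V$, the map $\varphi_v$ sends $D$ isomorphically onto a finite index subgroup of $G$.

Let $P=\{V_i\}_{i=1}^k$ be a partition of a finite antichain. A \emph{block subgroup with supporting partition $P$} is a product $B=B_1\cdots B_k$, where $B_i$ is a diagonal block subgroup supported on $V_i$. This product is direct, and $k=0$ gives the trivial group.
\end{defn}

\subsection{The subgroup induction property and full supporting sets}

\begin{defn}
A collection $\C$ of subgroups of $G$ is \emph{inductive} if
\begin{enumerate}[label=\textup{(\Roman*)}]
\item it contains $1$ and $G$,
\item it contains every subgroup of $G$ that has a finite index subgroup in $\C$,
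\item it contains every finitely generated $H\leq\St_G(X)$ with $\varphi_x(H)\in\C$ for all $x\in X$.
\end{enumerate}
The group $G$ has the \emph{subgroup induction property} (SIP) if each finitely generated subgroup of $G$ belongs to every inductive collection.
\end{defn}

\begin{defn}
A \emph{full supporting set} for $H\leq G$ is an $H$-invariant subset $F$ of a transversal $T$ such that $H|_v=G$ for $v\in F$ and $H|_v$ is finite for $v\in T\setminus F$. A \emph{refinement} of $F$ is an $H$-invariant set of the form $\bigcup_{v\in F}vX^{m_v}$, with $m_v\geq0$.
\end{defn}

\begin{rem}\label{rem:Full}
By~\eqref{eq:Sections}, a refinement of $F$ is again a full supporting set for $H$. Moreover, $\Srist_H(F)$ has finite index in $H$, since it is the kernel of the homomorphism $(\varphi_v)_{v\in T\setminus F}$ from $\St_H(T)$ to the finite group $\prod_{v\in T\setminus F}H|_v$.
\end{rem}

\begin{prop}[cf.~\cite{FGLN,FL25}]\label{prop:SIP}
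If $G$ has the SIP, then every finitely generated subgroup of $G$ has a full supporting set, and $G$ is a torsion group.
\end{prop}
\begin{proof}
Let $\C$ consist of the subgroups $H\leq G$ such that, for all but finitely many $v$, the group $H|_v$ is finite or equal to $G$. Condition~(I) is clear. Condition~(II) holds because a finite index inclusion $H\leq\tilde H$ induces finite index inclusions $H|_v\leq\tilde H|_v$. Condition~(III) holds because $H|_{xw}=\varphi_x(H)|_w$ when $H\leq\St_G(X)$. So every finitely generated $H$ lies in $\C$. For large $n$, the set $F=\{v\in X^n\mid H|_v=G\}$, which is $H$-invariant by~\eqref{eq:Sections}, is then a full supporting set for $H$.

The group $G$ is not cyclic, as it contains a direct product of two infinite groups. If $H$ is cyclic, then so is every $H|_v$. In that case $F$ is empty, and $H$ is finite by Remark~\ref{rem:Full}.
\end{proof}

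\section{Block structure of finitely generated subgroups}\label{sec:Main}

\subsection{Minimal supports}\label{subsec:Minimal}

Let $G$ be a finitely generated self-replicating torsion branch group, and let $H\leq G$ be a finitely generated subgroup with a full supporting set $F$. Put $L=\Srist_H(F)$. This subgroup has finite index in $H$, and its elements are determined by their sections at the vertices of $F$. For $V\subseteq F$, put
\[
L_V=\Srist_H(V)=\{h\in L\mid \varphi_v(h)=1\text{ for all }v\in F\setminus V\}.
\]
These subgroups are normal in $L$, and for $U,V\subseteq F$ and $h\in H$ we have
\[
L_\emptyset=1,\qquad L_U\cap L_V=L_{U\cap V},\qquad hL_Vh^{-1}=L_{h\cdot V}.
\]

\begin{defn}
A \emph{minimal support} is a subset $V\subseteq F$ that is minimal under inclusion subject to $L_V\neq1$. We write $\VV$ for the set of minimal supports, $\VV_v$ for the set of those containing $v$, and $B$ for the product of the $L_V$ with $V\in\VV$.
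\end{defn}

Note that $H$ permutes $\VV$, so that $B$ is normal in $H$.

\begin{lemma}\label{lemma:Minimal}
Let $v\in F$. Then $\varphi_v$ is injective on $L_V$ for every $V\in\VV_v$. The groups $\varphi_v(L_V)$, $V\in\VV_v$, are non-trivial, commute pairwise, and are permuted by $G$ under conjugation.
\end{lemma}
\begin{proof}
By minimality, the kernel $L_{V\setminus\{v\}}$ of $\varphi_v$ on $L_V$ is trivial, and distinct $U,V\in\VV$ satisfy $[L_U,L_V]\leq L_{U\cap V}=1$. Since $H|_v=G$, every element of $G$ equals $\varphi_v(h)$ for some $h\in\St_H(v)$. It conjugates $\varphi_v(L_V)$ to $\varphi_v(L_{h\cdot V})$, and $h\cdot V\in\VV_v$.
\end{proof}

\begin{lemma}\label{lemma:FiniteIndex}
The subgroup $B$ has finite index in $H$, and $\VV_v\neq\emptyset$ for every $v\in F$.
\end{lemma}
\begin{proof}
For the first claim we may assume that $L\neq1$, so that $\VV\neq\emptyset$. Let $v_1,\dots,v_r$ be the vertices that belong to some minimal support, and let $N_i$ be the kernel of $\varphi_{v_i}$ on $L$. The set $F\setminus\{v_1,\dots,v_r\}$ contains no minimal support, so
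\[
N_1\cap\dots\cap N_r=L_{F\setminus\{v_1,\dots,v_r\}}=1.
\]
By Lemma~\ref{lemma:Minimal}, $\varphi_{v_i}(B)$ is a non-trivial normal subgroup of $G$, so it has finite index by Corollary~\ref{cor:Normal}~\ref{item:JustInfinite}. Its preimage $BN_i$ thus has finite index in $L$, and so does $Q=\bigcap_iBN_i$. As $B$ and the $N_i$ are normal in $L$, the $r$th term of the lower central series of $Q$ satisfies
\[
\gamma_r(Q)\leq[BN_1,\dots,BN_r]\leq B\,[N_1,\dots,N_r]\leq B\,(N_1\cap\dots\cap N_r)=B.
\]
Hence $Q/B$ is nilpotent. It is also finitely generated and torsion, so it is finite, and $B$ has finite index in $H$.

It follows that, for every $v\in F$, the group $\varphi_v(B)$ has finite index in $H|_v=G$. In particular it is non-trivial, so $\VV_v\neq\emptyset$.
\end{proof}

\subsection{From minimal supports to blocks}

We can now prove Theorem~\ref{thm:A}, in the precise form of~\cite[Theorem~6.13]{FGLN}.

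\begin{thm}\label{thm:Block}
Suppose that a finitely generated self-replicating branch group $G\leq\Aut(X^*)$ has the SIP and acts tree-primitively, and let $H\leq G$ be finitely generated. Then $H$ has a full supporting set $E$, with a partition $P=\{E_i\}_{i=1}^k$, such that
\[
\Srist_H(E_1)\cdots\Srist_H(E_k)
\]
is a block subgroup with supporting partition $P$ and has finite index in $H$. Moreover, $E$ can be chosen to be a refinement of any given full supporting set for $H$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:SIP}, $G$ is torsion and $H$ has a full supporting set. Let $F$ be any such set, and keep the notation of Section~\ref{subsec:Minimal}.

For $v\in F$, Lemmas~\ref{lemma:Minimal} and~\ref{lemma:FiniteIndex} allow us to apply Lemma~\ref{lemma:Basal} to the family $(\varphi_v(L_V))_{V\in\VV_v}$. We obtain an integer $m_v$ and a bijection $V\mapsto u(v,V)$ from $\VV_v$ to $X^{m_v}$ such that $\varphi_v(L_V)$ is a finite index subgroup of $\rist_G(u(v,V))$. The number $|X|^{m_v}=|\VV_v|$ is constant on $H$-orbits, so $E=\bigcup_{v\in F}vX^{m_v}$ is a refinement of $F$. It is partitioned by the sets
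\[
E_V=\{v\,u(v,V)\mid v\in V\},\qquad V\in\VV.
\]
By construction, $L_V\leq\Srist_H(E_V)\leq\Srist_H(V)=L_V$, so these groups coincide. If $v\in V$ and $u=u(v,V)$, then Lemma~\ref{lemma:Minimal} and Remark~\ref{rem:Rist}~\ref{item:Section} show that $\varphi_{vu}=\varphi_u\circ\varphi_v$ maps $L_V$ isomorphically onto a finite index subgroup of $G$. Thus $\Srist_H(E_V)$ is a diagonal block subgroup supported on $E_V$. The product of these subgroups is $B$, which has finite index in $H$ by Lemma~\ref{lemma:FiniteIndex}.
\end{proof}

\section{Regular block structure in regular branch groups}\label{sec:Regular}

Theorem~\ref{thm:B} will follow from two applications of Theorem~\ref{thm:Block}. We first recall the notions in its statement.

\begin{defn}
A self-replicating branch group $G$ is \emph{regular branch over} a finite index subgroup $K$ if $K\leq\varphi_x(\rist_K(x))$ for all $x\in X$. A subgroup $K$ that is maximal with this property is a \emph{maximal branching subgroup}. A block subgroup $B$ is \emph{regular over $K$} if $\varphi_v(B)=K$ for every vertex $v$ of its supporting antichain. Finally, $G$ has \emph{trivial branch kernel} if each of its finite index subgroups contains $\rist_G(n)$ for some $n$.
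\end{defn}

The next lemma is~\cite[Corollary~2.12]{FGLN}, and we include its proof for completeness.

\begin{lemma}\label{lemma:Branching}
If $K$ is a maximal branching subgroup of a self-replicating branch group $G$, then $\varphi_u(\rist_G(u))=K$ for all sufficiently long words $u$.
\end{lemma}
\begin{proof}
The group $\varphi_u(\rist_G(u))$ is normal in $G|_u=G$, and replacing $u$ by $g\cdot u$ conjugates it by $\varphi_u(g)\in G$. It therefore depends only on the length $n$ of $u$, and we call it $K_n$. We have $K_0=G$ and $K_{n+1}=\varphi_x(\rist_{K_n}(x))$ for every $x\in X$, so $K\leq K_{n+1}\leq K_n$ by induction. As $K$ has finite index, the sequence is eventually constant. The group $G$ is regular branch over its final value, which equals $K$ by maximality.
\end{proof}

\begin{thm}\label{thm:Regular}
Let $G$ be as in Theorem~\ref{thm:Block}. Suppose moreover that $G$ is regular branch, with maximal branching subgroup $K$, and has trivial branch kernel. Then every finitely generated $H\leq G$ contains, with finite index, a regular block subgroup over $K$.
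\end{thm}
\begin{proof}
Theorem~\ref{thm:Block} gives a full supporting set $F=\bigsqcup_iF_i$ for $H$ such that the groups $B_i=\Srist_H(F_i)$ are diagonal block subgroups supported on the $F_i$. By the hypothesis on the branch kernel and Lemma~\ref{lemma:Branching}, there is $\ell$ such that
\begin{equation}\label{eq:Deep}
\rist_G(u)\leq\varphi_v(B_i)\qquad\text{and}\qquad\varphi_u(\rist_G(u))=K
\end{equation}
whenever $v\in F_i$ and $u$ has length at least $\ell$. A second application of the theorem gives a refinement $E=\bigsqcup_jE_j$ of $FX^\ell$ and a block subgroup $C=\prod_jC_j$ of finite index in $H$, where $C_j=\Srist_H(E_j)$. Every vertex of $E$ has the form $vu$ with $v\in F$ and $u$ of length at least $\ell$. We show that
\[
\varphi_v(C_j)=\rist_G(u)\qquad\text{whenever }v\in F\text{ and }vu\in E_j.
\]
By~\eqref{eq:Deep}, this gives $\varphi_{vu}(C)=\varphi_{vu}(C_j)=K$, as required.

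The group $\varphi_v(C_j)$ is normalised by $\varphi_v(C)$, so it is almost normal in $G$. If $E_j$ contained a second vertex $vu'$ below $v$, then $\varphi_v(C_j)$ would move a descendant of $u'$. By Lemma~\ref{lemma:DoubleCommutator}, it would contain a non-trivial element of $\rist_G(u')$, contradicting the injectivity of $\varphi_{vu}$ on $C_j$. So $E_j$ has at most one vertex below each vertex of $F$, and $\varphi_v(C_j)\leq\rist_G(u)$. This inclusion has finite index, because $\varphi_{vu}(C_j)$ has finite index in $G$ and $\varphi_u$ is injective on $\rist_G(u)$.

Conversely, let $g\in\rist_G(u)$, and let $i$ be such that $v\in F_i$. By~\eqref{eq:Deep}, $g=\varphi_v(b)$ for some $b\in B_i$, and we must show that $b\in C_j$. Let $l\neq j$. The group $C_l$ fixes $F$ pointwise, so it normalises $B_i$. Moreover, $\varphi_v(C_l)$ fixes $uX^*$ pointwise, so it commutes with $g$. As $\varphi_v$ is injective on $B_i$, it follows that $b$ centralises $C_l$. Now let $v'u'\in E_l$, with $v'\in F$. By the previous paragraph, $\varphi_{v'}(b)$ centralises a finite index subgroup of $\rist_G(u')$. That subgroup meets $\rist_G(w)$ non-trivially for every $w\in u'X^*$, so $\varphi_{v'}(b)$ fixes $u'X^*$ pointwise by Remark~\ref{rem:Rist}~\ref{item:Commute}.

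Thus $b$ fixes every vertex below $E\setminus E_j$. It also fixes $E_j$ pointwise, since it preserves $E$, fixes $F$ pointwise, and $E_j$ has at most one vertex below each vertex of $F$. Finally, $b$ moves only vertices below $F$, and each of these is comparable with a vertex of $E$. Hence $b\in\Srist_H(E_j)=C_j$.
\end{proof}

\end{document}
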